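\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\sets}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\surv}{\operatorname{surv}}

\title{The Limits of Probability Marginals:\\ Network Security Games with $k$ Checkpoints Are EXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard network security game, a defender places $k$ checkpoints on the edges of a graph. An attacker walks from a source to a target and collects the value of that target unless he meets a checkpoint. If the bound $k$ has to hold only in expectation, the game can be solved in polynomial time by optimizing over probability marginals and then decomposing them.

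We prove that the game itself is EXP-complete. It therefore has no polynomial-time algorithm, independently of any unproven assumption. This holds for undirected graphs with two distinct target values and for digraphs with two targets, whereas a single value leads to a minimum cut problem. There are also instances in which all optimal strategies of both players have exponential support.

As a consequence, it is EXP-complete to decide whether given marginals for a system of $s$-$t$-paths have a feasible decomposition into sets of size at most $k$. Without a size bound, the same is true for two commodities in an acyclic digraph. On the positive side, in every max-flow/min-cut system the size bound can be enforced while retaining a $3/4$ fraction of each hitting requirement, and this constant is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $E$ be a finite set, let $\sets \subseteq 2^E$, and let $\rho \in [0,1]^E$ and $\pi \in [0,1]^{\sets}$. A \emph{feasible decomposition} of the \emph{marginals} $\rho$ for the \emph{requirements} $\pi$ is the distribution of a random set $S \subseteq E$ with
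\begin{align}
  \prob{e \in S} &= \rho_e && \forall\, e \in E, \label{eq:marginals}\\
  \prob{S \cap P \neq \emptyset} &\geq \pi_P && \forall\, P \in \sets. \label{eq:hitting}
\end{align}
By the union bound, such a distribution can exist only if
\begin{equation}
  \textstyle\sum_{e \in P} \rho_e \geq \pi_P \qquad \forall\, P \in \sets. \tag{$\star$}\label{eq:star}
\end{equation}
Requirements are \emph{affine} if $\pi_P = 1 - \sum_{e \in P} \mu_e$ for some $\mu \in [0,1]^E$. For paths in a network and affine requirements, \eqref{eq:star} is also sufficient \cite{DAJ,M22}. A security game in which the defender \emph{pays} for each inspected edge can thus be solved in the space of marginals.

In many applications, however, the defender has a fixed number of inspection teams, so that every realization of $S$ must satisfy
\begin{equation}
  |S| \leq k. \tag{B}\label{eq:budget}
\end{equation}
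We ask whether marginals, or any other compact description of strategies, can still solve the game under this constraint.

\subsection{Motivation}\label{sec:game}

The following zero-sum game was introduced by Tsai et al.~\cite{Tsai} and Jain et al.~\cite{Jain11}, motivated by the placement of police checkpoints in Mumbai. We call it the \emph{checkpoint game}. The input is a graph $G = (V,E)$, directed or undirected, a source $s_0 \in V$, a set of target nodes $\tau$ with positive integer values $w_\tau$, and an integer $k$. The \emph{defender} chooses $S \subseteq E$ with $|S| \leq k$. The \emph{attacker} simultaneously chooses any simple path $P$ from $s_0$ to a target $\tau(P)$. He receives $w_{\tau(P)}$ from the defender if $P \cap S = \emptyset$, and nothing otherwise. The value of the game is
\[
  \val \;:=\; \min_{S}\; \max_{P}\; w_{\tau(P)} \cdot \prob{S \cap P = \emptyset},
\]
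where the minimum ranges over all random sets $S$ fulfilling \eqref{eq:budget}.

Two neighbouring problems are easy. First, suppose that all targets have the same value $w$, and that a smallest cut between $s_0$ and the set of targets has $c$ edges. Then $\val = w \cdot \max\{0, 1 - k/c\}$: the defender samples from the cut, and the attacker samples from $c$ edge-disjoint paths (cf.~\cite{WW}).

Second, suppose that \eqref{eq:budget} is relaxed to $\mathbf{E}|S| \leq k$. Consider the linear program
\begin{equation}\label{eq:LP}
  \textstyle \min \big\{ \lambda \geq 0 \,:\, \rho \in [0,1]^E,\ \sum_{e \in E} \rho_e \leq k,\ \sum_{e \in P} \rho_e \geq 1 - \lambda / w_{\tau(P)} \ \ \forall\, P \big\},
\end{equation}
which is essentially the one proposed in \cite{Tsai}. It can be solved with shortest-path separation. Its requirements become affine once each target $\tau$ is joined to a common sink by an edge with $\mu = \min\{1, \lambda / w_\tau\}$. An optimal $\rho$ can therefore be decomposed, and this solves the relaxed game.

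\subsection{Previous Results}

Dahan, Amin, and Jaillet~\cite{DAJ} proved that \eqref{eq:star} suffices for affine requirements on the $s$-$t$-paths of a directed acyclic graph (DAG). Matuschke~\cite[Theorems~1 and~2]{M22} showed that it suffices for all affine requirements exactly when $(E,\sets)$ has the \emph{weak max-flow/min-cut (MFMC) property}, i.e., when the polyhedron $\{y \in \mathbb{R}_+^E : \sum_{e \in P} y_e \geq 1\ \forall P \in \sets\}$ is integral. Given a separation oracle for this polyhedron, his algorithm finds a decomposition in polynomial time. For explicitly listed set systems, he showed that feasibility of marginals is NP-complete. He also noted that independent sampling meets a $1 - 1/\mathrm{e}$ fraction of each requirement and asked where this can be improved \cite[Section~7]{M22}. Non-affine requirements are treated in \cite{M23}. None of these decompositions controls the size of $S$.

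For the checkpoint game, Jain et al.~\cite{Jain11} showed that the marginal-based method of \cite{Tsai} can be far from optimal and that the best-response problems of both players are NP-hard. Their exact algorithm and its successor \cite{Jain13} generate pure strategies for both players until an equilibrium is found. To our knowledge, the complexity of the game itself had not been determined. Xu's classification of security games \cite{Xu} explicitly leaves it out, because its payoffs are not bilinear in the marginals.

Zero-sum games whose payoffs are given by an arbitrary circuit \cite{FKS} or formula \cite{Ianovski} are EXP-complete. In the checkpoint game the payoff rule is fixed, and only the graph and the target values are available for encoding. The closest earlier hardness results that we know concern robust flows, a capacitated interdiction problem that is NP-hard \cite{DM} and $\mathrm{P}^{\mathrm{NP}[\log]}$-hard \cite{M25}. The reduction in \cite{M25} faces an obstacle that we share: paths that meet can be recombined. It overcomes this with the help of arc directions and capacities, neither of which is available in the undirected checkpoint game.

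\subsection{Our Results}

\begin{enumerate}
  \item In Section~\ref{sec:main}, we prove that the checkpoint game is EXP-complete. Two distinct target values suffice in undirected graphs, and two targets suffice in digraphs. By the first remark in Section~\ref{sec:game}, neither number can be lowered. The reduction starts from a problem on random truth assignments, which we study in Section~\ref{sec:routes}.
  \item In Section~\ref{sec:size}, we give instances whose value has exponentially many digits and in which both players need exponentially many pure strategies. Every exact method that generates strategies one at a time thus needs exponentially many iterations in the worst case.
  \item In Section~\ref{sec:decomposition}, we show that the decomposition problem for affine requirements on paths becomes EXP-complete if either constraint \eqref{eq:budget} or a second source-sink pair is added.
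  \item In Section~\ref{sec:rounding}, we show how to enforce \eqref{eq:budget} in any system with the weak MFMC property while meeting $3/4$ of each requirement, and we show that this constant is optimal.
\end{enumerate}
The lower bounds concern exact solutions. They do not rule out good approximations.

\subsection{Notation}

EXP is the class of problems decidable in deterministic time $2^{\mathrm{poly}}$, and hardness refers to polynomial-time many-one reductions. By the time hierarchy theorem, no EXP-hard problem is in P. We identify a path with its edge set. A \emph{flow} assigns nonnegative weights to paths. For a given flow, $\surv(S)$ denotes the total weight of the paths disjoint from $S$. For a random truth assignment, $\prob{x}$ is the probability that the variable $x$ is true.

\section{An EXP-Hard Problem on Random Assignments}\label{sec:routes}

In this section, we introduce the problem \textsc{Route Blocking}. An instance consists of two disjoint sets $X_1, X_2$ of Boolean variables and a list of \emph{lanes}. A lane is a sequence of \emph{stages}, and a stage is a set of one or two literals. A \emph{route} is obtained by choosing a lane and one literal from each of its stages. An assignment of $X_i$ \emph{blocks} a route if the route contains a literal over $X_i$ that the assignment makes false. A \emph{solution} is a pair of random assignments $z_1$ of $X_1$ and $z_2$ of $X_2$ with
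\begin{equation}\label{eq:block}
  \prob{z_1 \text{ blocks } R} + \prob{z_2 \text{ blocks } R} \;\geq\; 1 \qquad \text{for every route } R.
\end{equation}

\begin{theorem}\label{thm:routes}
  It is EXP-hard to decide whether an instance of \textsc{Route Blocking} has a solution.
\end{theorem}

\subsection{Triples with Uniform Marginals}

We start from a succinct form of Cook's path systems \cite{Cook}. Let $n \geq 2$, let $g := 2^n - 1$, and identify $W := \{0, \dots, g\}$ with the set of $n$-bit words. A \emph{rule system} is a set of triples $(v, v', v'') \in W^3$ with $v', v'' < v$, called \emph{rules}, given by a circuit that recognizes them. The word $0$ is \emph{derivable}, and so is every $v$ that has a rule $(v,v',v'')$ with $v'$ and $v''$ derivable.

Deciding whether $g$ is derivable is EXP-hard, because EXP equals alternating polynomial space \cite{CKS}. Indeed, take an alternating machine in which each non-halting configuration has two successors. Encode a configuration by the bits $01$, followed by a counter of the remaining steps, followed by the state and the tape. A configuration $v$ with successors $v', v''$ gets the rule $(v,v',v'')$ if it is universal, and the rules $(v,v',v')$ and $(v,v'',v'')$ if it is existential. An accepting configuration gets the rule $(v,0,0)$. Finally, add the rule $(g, v_0, v_0)$ for the initial configuration $v_0$.

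Given a rule system, let $\mathcal{T} \subseteq W^3$ consist of the triples $(v,v',v'')$ and $(v,v'',v')$ for each rule $(v,v',v'')$, the triple $(0,g,g)$, and the \emph{loops} $(v,v,v)$ for all $v \neq g$. The next lemma is in the spirit of the universality of three-way transportation polytopes \cite{DLO}.

\begin{lemma}\label{lem:triples}
  The word $g$ is derivable if and only if there is a distribution on $\mathcal{T}$ under which each of the three coordinates is uniform on $W$.
\end{lemma}

\begin{proof}
  We scale by $2^n$ and look for nonnegative weights on $\mathcal{T}$ that give each word total weight $1$ in each coordinate.

  Suppose $g$ is derivable. For each derivable $v \neq 0$, fix a rule $(v,v',v'')$ with $v', v''$ derivable. Start a random walk at $g$ that moves from $v$ to $v'$ or $v''$ with probability $1/2$ each. The walk is decreasing and ends at $0$. Let $p_v$ be the probability that it visits $v$, so $p_g = p_0 = 1$. For each fixed rule, add weight $p_v/2$ to $(v,v',v'')$ and to $(v,v'',v')$. Put weight $1$ on $(0,g,g)$. So far, each word $v$ has weight $p_v$ in the first coordinate. In the other two coordinates, $g$ has weight $1$, and the weight of $v \neq g$ is the probability that the walk enters $v$, which is again $p_v$. Putting weight $1 - p_v$ on each loop completes the construction.

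  Conversely, suppose such weights exist. Let $p_v$ be $1$ minus the weight of the loop at $v$, with $p_g := 1$. The non-loop triples give $v$ weight $p_v$ in each coordinate. If $v \neq 0$ and $p_v > 0$, then some non-loop triple $(v,v',v'')$ has positive weight. This triple stems from a rule, and $p_{v'}, p_{v''} > 0$. By induction on $v$, every word with $p_v > 0$ is derivable, including $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:routes}}\label{sec:lanes}

The set $X_1$ contains the bits of three words $Z^1, Z^2, Z^3 \in W$ and variables $c_j, d_j$ for $j = 1, \dots, n$. Construct a circuit of fan-in at most two that accepts exactly if $(Z^1,Z^2,Z^3) \in \mathcal{T}$, each $c_j$ indicates whether $Z^1$ starts with $0^j$, and each $d_j$ indicates whether $Z^1$ starts with $0^{j-1}1$.

We add to $X_1$ a variable $r$ and one variable per gate. An assignment of $X_1$ is \emph{valid} if the circuit accepts and each gate variable equals the value of its gate plus $r$ modulo $2$. (The mask $r$ serves only to make the marginals predictable in Section~\ref{sec:decomposition}.) Validity is a conjunction of local conditions, one per gate and one for the output. Each involves at most four variables, among them $r$ and a gate variable.

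Let $X_2 := \{x_0, \dots, x_n\}$. We use the following lanes.
\begin{itemize}
  \item[(L1)] For each local condition and each setting of its variables that violates it, a lane whose stages are the singletons of the literals that are true in this setting.
  \item[(L2)] For $j = 1, \dots, n$, the lanes $(\{c_j\}, \{\neg x_j\})$ and $(\{\neg d_j\}, \{x_j\})$.
  \item[(L3)] The lane $(\{\neg c_n\}, \{x_0\})$ and, for each $Z \in \{Z^1, Z^2, Z^3\}$ with bits $Z_1, \dots, Z_n$, the lane $(\{Z_1, \neg Z_1\}, \dots, \{Z_n, \neg Z_n\}, \{\neg x_0\})$.
\end{itemize}
For the lanes (L1), condition \eqref{eq:block} says that $z_1$ is valid with probability $1$. For (L2) and (L3), it says
\[
  \prob{c_j} \leq \prob{x_j} \leq \prob{d_j} \qquad\text{and}\qquad \prob{Z^i = v} \leq \prob{x_0} \leq \prob{c_n}
\]
for all $j \geq 1$, all $i$, and all $v \in W$.

Consider a solution. By validity, $\prob{c_j} + \prob{d_j} = \prob{c_{j-1}}$, where $\prob{c_0} := 1$. Hence $\prob{c_j} \leq \prob{c_{j-1}}/2$ and $\prob{c_n} \leq 2^{-n}$. Each $Z^i$ is therefore uniform, and $g$ is derivable by Lemma~\ref{lem:triples}.

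Conversely, if $g$ is derivable, draw $(Z^1,Z^2,Z^3)$ according to Lemma~\ref{lem:triples}, draw $r$ uniformly and independently, and extend to a valid assignment. Choose $z_2$ with $\prob{x_j} = 2^{-j}$ for $j \geq 1$ and $\prob{x_0} = 2^{-n}$. This is a solution. \qed

\paragraph{Canonical marginals.}
In the solution just constructed, $c_j$, $d_j$, and $x_j$ are true with probability $2^{-j}$ for $j \geq 1$, the variable $x_0$ with probability $2^{-n}$, and all other variables with probability $1/2$. We call these numbers the \emph{canonical marginals}. They are defined whether or not a solution exists. Let $\varphi_\ell$ be the corresponding probability that the literal $\ell$ is false. Every route contains two literals whose $\varphi$-values sum to $1$, so
\begin{equation}\label{eq:phi}
  \textstyle\sum_{\ell \in R} \varphi_\ell \geq 1 \qquad \text{for every route } R.
\end{equation}

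\section{The Checkpoint Game Is EXP-Complete}\label{sec:main}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
  Given a checkpoint game and a rational number $\theta$, it is EXP-complete to decide whether $\val \leq \theta$. This remains true if all numbers are encoded in unary and the instances are restricted in either of the following ways:
  \begin{enumerate}
    \item $G$ is a simple undirected graph with five targets, four of which have the same value.
    \item $G$ is a digraph with two targets.
  \end{enumerate}
\end{theorem}

The idea is as follows. A very valuable target $t^*$ forces the defender to play cuts. Her budget lets her put at most one of three nodes $u_1, u_2, u_3$ on the far side of the cut. All three are targets, so she has to rotate among them. When $u_i$ is on the far side, the useful cuts that she can afford correspond to the assignments of $X_i$.

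The wiring that enforces this correspondence creates many shortcuts for the attacker. However, each shortcut is caught with certainty in one of the three cases, which makes it unprofitable. Only the paths that follow a lane remain, and they impose \eqref{eq:block}. Finally, since $t^*$ has a finite value, the defender may expose it a little. A bundle of $k+1$ edges at the source makes sure that the best way of doing so is one that we know.

\subsection{Construction of the Graph}\label{sec:construction}

Fix an instance of \textsc{Route Blocking}. Let $X := X_1 \cup X_2$ and $X_3 := \emptyset$, and let $z_3$ be the empty assignment. For each $x \in X$, add three \emph{guard lanes} $(\{x\}, \{\neg x\})$. They fulfil \eqref{eq:block} automatically. We construct an undirected graph $G$, allowing parallel edges for now. It has the nodes $s_0, s, u_1, u_2, u_3, t, t^*$, together with those of an inner graph $H$.

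\paragraph{The inner graph.}
A lane with $m$ stages gets $m + 1$ \emph{junctions} of its own, numbered $0, \dots, m$. Each literal in its $p$th stage gets an \emph{occurrence node}, which is adjacent to junctions $p-1$ and $p$. Each literal over $X$ also gets one \emph{hub}, which is adjacent to all occurrence nodes of that literal. This defines $H$.

Two \emph{access edges} per lane join its first junction to $s$ and its last junction to $t$. In this way every route becomes an $s$-$t$-path. The paths of the guard lanes are called \emph{guard paths}.

\paragraph{Terminal edges.}
Let $\Delta$ be the smallest even integer that exceeds the maximum degree of $H$. For $i \in \{1,2,3\}$, call the hubs and occurrence nodes of literals over $X_i$ \emph{$i$-active}, and define
\[
  b_i(v) := \begin{cases}
    2 & \text{if $v$ is an $i$-active hub,}\\
    -2 & \text{if $v$ is an $i$-active occurrence node,}\\
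    -\Delta & \text{if $v$ is any other hub,}\\
    \Delta & \text{for all remaining nodes $v$ of $H$.}
  \end{cases}
\]
We turn these numbers into node costs of a cut by the standard device of edges to terminals \cite{PR}. Join each node $v$ of $H$ to each $u_i$ by $2\Delta - b_i(v)/2$ edges, and to $t^*$ by $2\Delta - (b_1(v) + b_2(v) + b_3(v))/2$ edges. All these multiplicities are positive integers.

For fixed $i$, the edges from $v$ to $u_i$ and $t^*$ are its \emph{far edges}, and those to the two nodes $u_j$ with $j \neq i$ are its \emph{near edges}. The multiplicities are chosen so that
\begin{equation}\label{eq:bias}
  \#\{\text{near edges of } v\} \;=\; \#\{\text{far edges of } v\} + b_i(v) \;\geq\; 3\Delta.
\end{equation}
An \emph{$i$-link} is a path consisting of a near edge, at most one edge of $H$, and a far edge. The \emph{core} consists of the edges of $H$, the access edges, and the terminal edges.

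For a set $O$ of nodes of $H$, let $C_i(O)$ consist of the near edges of the nodes in $O$, the far edges of the other nodes of $H$, and the edges of $H$ with exactly one end in $O$. Call $O$ \emph{$i$-regular} if it contains all nodes with $b_i(v) = -\Delta$ and no node with $b_i(v) = \Delta$. For such a set and for $x \in X_i$, let $h_x$ be the number of hubs of $x$ and $\neg x$ in $O$. Let $m_x$ be the number of edges of $H$ at these two hubs that have exactly one end in $O$.

By \eqref{eq:bias}, an $i$-active hub in $O$ costs two extra terminal edges. An $i$-active occurrence node in $O$ saves two terminal edges and costs its two edges to junctions. Hence there is a number $\kappa_i$, computable in polynomial time, such that
\begin{equation}\label{eq:cutsize}
  \textstyle |C_i(O)| \;=\; \kappa_i + \sum_{x \in X_i} (2 h_x + m_x - 2) \qquad \text{for all $i$-regular } O.
\end{equation}
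For an assignment $z$ of $X_i$, let $O_{i,z}$ be the $i$-regular set whose $i$-active nodes are the hubs and occurrence nodes of the false literals. Then $|C_i(O_{i,z})| = \kappa_i$. Moreover, a route meets $C_i(O_{i,z})$ if and only if $z$ blocks it.

\paragraph{Switch edges and entrance edges.}
Let $N$ be the number of core edges plus the total number of $i$-links for $i = 1,2,3$. Note that $\kappa_i \leq N$ and $3|X| + 1 \leq N$. Let
\[
  B := 100N \qquad\text{and}\qquad k := 21B.
\]
Join each $u_i$ to $s$ by $9B - \kappa_i$ edges and to $t^*$ by $6B$ edges. These are the \emph{switch edges}. Join the source $s_0$ to $s$ by $k+1$ \emph{entrance edges}.

The target $t^*$ has value $2k+5$. The four \emph{cheap targets} $u_1, u_2, u_3, t$ have value $3$. We set $\theta := (2k+5)/(2k+2)$. Thus, a defender strategy guarantees $\theta$ if and only if
\begin{equation}\label{eq:allow}
  \prob{S \cap P = \emptyset} \;\leq\; \frac{1}{2(k+1)} + \begin{cases} 0 & \text{if $P$ ends at } t^*,\\ 1/3 & \text{if $P$ ends at a cheap target.}\end{cases}
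\end{equation}
The construction takes polynomial time, and all numbers in it are polynomially bounded.

\subsection{A Strategy for the Defender}\label{sec:defender}

For an assignment $z$ of $X_i$, let $S_{i,z}$ be the set of edges of $G$ with exactly one end in $O_{i,z} \cup \{u_i, t^*\}$. It consists of $C_i(O_{i,z})$, the $s$-$u_i$-edges, and the $u_j$-$t^*$-edges for $j \neq i$. Hence $|S_{i,z}| = \kappa_i + (9B - \kappa_i) + 12B = k$.

Random assignments $z_1, z_2$ \emph{induce} the following strategy. With probability $1/2$, choose all entrance edges except a uniformly random one. With probability $1/6$ for each $i \in \{1,2,3\}$, choose $S_{i,z_i}$.

\begin{lemma}\label{lem:defender}
  Let $\varepsilon \geq 0$. If the left-hand side of \eqref{eq:block} is at least $1 - \varepsilon$ for every route, then the induced strategy guarantees $\theta + \varepsilon/2$.
\end{lemma}

\begin{proof}
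  Every attack path $P$ uses exactly one entrance edge, so the first option contributes $1/(2(k+1))$ to $\prob{S \cap P = \emptyset}$. A path that visits $t^*$ meets every set $S_{i,z}$. A path that visits $u_i$ always meets $S_{i,z_i}$. A path that visits a hub meets $S_{3,z_3}$. Every other attack path is an entrance edge followed by a route, and it meets $S_{i,z_i}$ whenever $z_i$ blocks that route.

  The three cuts therefore contribute $0$ if $P$ ends at $t^*$, and at most $(2 + \varepsilon)/6$ otherwise. So \eqref{eq:allow} holds up to an excess of $\varepsilon/6$ at targets of value $3$.
\end{proof}

\subsection{A Flow for the Attacker}

We now have to deal with arbitrary checkpoint sets, which need not be cuts. We first look at the core alone.

\begin{lemma}\label{lem:core}
  Let $S$ be a set of core edges that meets all $i$-links and all guard paths. Then $|S| \geq \kappa_i + 3|X \setminus X_i|$. If equality holds, then there is an assignment $z$ of $X_i$ such that $S$ consists of $C_i(O_{i,z})$ and edges of guard paths.
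\end{lemma}

\begin{proof}
  It suffices to consider a set $S$ of minimum size among those that meet all these paths. Let $v$ be a node of $H$. Because of the links with two edges, $S$ contains all near edges or all far edges of $v$. If $S$ contains one of these two groups, we may replace it by the other group together with all edges of $H$ at $v$. The new set still meets all $i$-links and guard paths.

  The node $v$ has fewer than $\Delta$ edges in $H$. Minimality and \eqref{eq:bias} therefore imply that $S$ contains exactly one of the two groups completely. They also imply that this group consists of the far edges if $b_i(v) = \Delta$, and of the near edges if $b_i(v) = -\Delta$.

  Let $O$ be the set of nodes whose near edges all belong to $S$. We have just seen that $O$ is $i$-regular. Each node in $O$ has a far edge outside $S$, and each other node of $H$ has a near edge outside $S$. The links with three edges thus force $C_i(O) \subseteq S$.

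  For $x \in X$, let $r_x$ be the number of edges of $S \setminus C_i(O)$ on the three guard paths of $x$. A guard path without a node in $O$ must contain such an edge. Since guard paths are edge-disjoint, $r_x \geq 3$ for all $x \notin X_i$.

  For $x \in X_i$, consider the sum $2h_x + m_x + r_x$. If $h_x = 0$, each of the three guard paths contributes to $m_x$ or to $r_x$, so the sum is at least $3$. If $h_x = 2$, it is at least $4$. If $h_x = 1$, it is at least $2$, with equality only if $m_x = r_x = 0$.

  The lower bound now follows from \eqref{eq:cutsize}. In the case of equality, $h_x = 1$ and $m_x = 0$ for all $x \in X_i$, which means that $O = O_{i,z}$ for an assignment $z$. Equality also requires that all edges of $S \setminus C_i(O)$ lie on guard paths.
\end{proof}

Let $G'$ be the graph $G$ without $s_0$ and the entrance edges.

\begin{lemma}\label{lem:flow}
  Suppose the instance of \textsc{Route Blocking} has no solution. Then there are $\gamma \in (0,1]$ and a flow on simple paths from $s$ to the targets in $G'$ such that, with $L := 8B + \gamma$, the following hold:
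  \begin{enumerate}
    \item The total flow is $(k+1)L$, of which $12B + \gamma$ ends at cheap targets.\label{s:total}
    \item Each edge carries at most $k+1$ units.\label{s:load}
    \item $\surv(S) + |S| \geq L + k$ for every set $S$ of at most $k$ edges of $G'$.\label{s:surv}
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the minimax theorem, there is a distribution $y$ on the routes of the original lanes such that $\beta_1 + \beta_2 < 1$, where $\beta_i$ is the largest $y$-weight blocked by a single assignment of $X_i$. Let $\beta_3 := 0$ and $\gamma := 1 - \beta_1 - \beta_2$. The flow has five parts.
  \begin{itemize}
    \item[(a)] Send one unit to $t$, distributed over the routes according to $y$.
    \item[(b)] Send one unit along each guard path.
    \item[(c)] Send $R_i := 4B - 3|X_i| - \beta_i$ units to each $u_i$, spread evenly over the $s$-$u_i$-edges. Each of these edges gets at most $1/2$.
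    \item[(d)] For each $i$ and each $i$-link, send two units to $t^*$ through this link. They are spread evenly over the switch edges from $s$ to the start of the link and, if the link ends at $u_i$, over the $u_i$-$t^*$-edges.
    \item[(e)] Send $\omega$ units along each two-edge path $s$-$u_i$-$t^*$, where $\omega$ is chosen so that the total flow is $(k+1)L$.
  \end{itemize}
  Parts (a) to (c) sum to $12B + \gamma$, and parts (a) to (d) sum to at most $13B$. We have $168B^2 \leq (k+1)L \leq 198B^2$, and the number of paths in (e) lies between $144B^2$ and $162B^2$. Hence $1 \leq \omega \leq 2$, and Statement~\ref{s:total} holds. An edge carries at most $18B$ units from (e), at most $1/2$ from (c), and at most $3N$ from the other parts. This proves Statement~\ref{s:load}.

  For Statement~\ref{s:surv}, write $\Phi(S) := \surv(S) + |S|$ and note that $L + k \leq 29B + 1$. Let $p_i$ be the number of $s$-$u_i$-edges outside $S$, let $q_i$ be the number of $u_i$-$t^*$-edges outside $S$, and let $n_i := \min\{p_i, q_i\}$. If $n_1 + n_2 + n_3 \geq B$, then part (e) alone gives
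  \[
    \textstyle \surv(S) \;\geq\; \sum_i n_i^2 \;\geq\; B^2/3 \;\geq\; L + k.
  \]
  Otherwise, obtain $S'$ from $S$ by adding, for each $i$, the $n_i$ edges of the smaller of the two groups. This destroys $\omega p_i q_i \geq n_i$ units of part (e), so $\Phi(S') \leq \Phi(S)$. Moreover, $|S'| < 22B$. It remains to show $\Phi(S') \geq L + k$.

  Let $I$ be the set of indices $i$ such that $S'$ contains all $s$-$u_i$-edges. For $j \notin I$, it contains all $u_j$-$t^*$-edges. If $|I| \geq 2$, then $|S'| \geq 2(9B - N) + 6B > 22B$, which is impossible. Two cases remain.

  \emph{Case 1: $I = \emptyset$.} Then $S'$ contains the $18B$ switch edges at $t^*$. These carry no flow of part (c), and any further edge destroys at most $1/2$ of it. Thus
  \[
    \Phi(S') \;\geq\; 18B + R_1 + R_2 + R_3 \;\geq\; 30B - N \;\geq\; L + k.
  \]

  \emph{Case 2: $I = \{i\}$.} The $s$-$u_i$-edges and the $u_j$-$t^*$-edges for $j \neq i$ account for $k - \kappa_i$ edges of $S'$. Let $a$ be the number of other switch edges in $S'$, let $K$ be the set of core edges in $S'$, and let $f$ be the flow of parts (a), (b), and (d) that survives $S'$. At least $\sum_{j \neq i} R_j - a/2$ units of part (c) survive. Since $L - \sum_{j \neq i} R_j = 3|X \setminus X_i| + 1 - \beta_i$, it suffices to prove
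  \begin{equation}\label{eq:goal}
    a/2 + |K| + f \;\geq\; \kappa_i + 3|X \setminus X_i| + 1 - \beta_i.
  \end{equation}
  The right-hand side is at most $2N$, so we may assume $a < B$. Each bundle of switch edges has size at least $6B$. Hence every $i$-link disjoint from $K$ retains at least one of its two units. Every guard path disjoint from $K$ retains its unit as well.

  Obtain $K'$ from $K$ by adding one edge from each of these links and guard paths. Then $|K'| - |K|$ is at most the surviving flow of parts (b) and (d), and Lemma~\ref{lem:core} applies to $K'$. If $|K'| \geq \kappa_i + 3|X \setminus X_i| + 1$, then \eqref{eq:goal} follows. Otherwise, $K'$ consists of a set $C_i(O_{i,z})$ and edges of guard paths. In that case, every route of an original lane that $z$ does not block is disjoint from $S'$. So at least $1 - \beta_i$ units of part (a) survive, and \eqref{eq:goal} follows again.
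\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The value is the optimum of a linear program with at most exponentially many variables and constraints, so the problem is in EXP. For hardness, we reduce from \textsc{Route Blocking}. If the instance has a solution, then $\val \leq \theta$ by Lemma~\ref{lem:defender}.

Suppose it has none. Take the flow from Lemma~\ref{lem:flow} and extend it to $G$ by spreading each path evenly over the entrance edges. We claim that at least $L$ units survive any set of at most $k$ checkpoints.

Let $S$ be the set of those checkpoints that lie in $G'$, and let $j := |S|$. At least $j+1$ entrance edges are free, so at least $\frac{j+1}{k+1} \surv(S)$ units survive. If $j + 1 \geq L$, Statement~\ref{s:surv} of Lemma~\ref{lem:flow} gives
\[
  (j+1) \surv(S) \;\geq\; (j+1)(L + k - j) \;\geq\; (j+1)L + L(k-j) \;=\; (k+1)L.
\]
If $j + 1 \leq L$, Statements~\ref{s:total} and~\ref{s:load} give $\surv(S) \geq (k+1)(L - j)$, and we have $(j+1)(L-j) = L + j(L - j - 1) \geq L$. This proves the claim.

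On the other hand, against a strategy fulfilling \eqref{eq:allow}, the expected surviving flow is at most
\[
  \frac{(k+1)L}{2(k+1)} + \frac{12B + \gamma}{3} \;=\; 8B + \frac{5\gamma}{6} \;<\; L.
\]
Hence no such strategy exists, and $\val > \theta$. Subdividing every edge makes $G$ simple without changing the value. This proves the first case of the theorem.

For the second case, start from the multigraph $G$. Replace each edge $e = \{v,v'\}$ by an arc $(e^-, e^+)$ on two new nodes, arcs from $v$ and $v'$ to $e^-$, and arcs from $e^+$ to $v$ and $v'$. Simple paths between the old nodes are preserved, and a checkpoint on $(e^-,e^+)$ dominates one on any of the other four arcs. So the game is unchanged.

Now add a node $t'$, with $13B$ parallel arcs to it from each cheap target. Let $t'$, with value $3$, and $t^*$ be the only targets. Lemma~\ref{lem:defender} is unaffected. In Lemma~\ref{lem:flow}, extend the flow from the cheap targets to $t'$, spreading it evenly. Each new arc carries at most one unit, so a checkpoint on it cannot decrease $\surv(S) + |S|$. All three statements of the lemma thus remain true, and the argument above applies without change. \qed

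\section{The Size of Optimal Strategies}\label{sec:size}

In this section, we show that even writing down an equilibrium can take exponential space.

\begin{theorem}\label{thm:size}
  For every $n \geq 2$, there is a checkpoint game of size polynomial in $n$, of either type in Theorem~\ref{thm:main}, such that the denominator of its value has $\Omega(2^n)$ bits and every optimal strategy of either player has support of size $\Omega(2^n/n)$.
\end{theorem}

\begin{proof}
  Apply both reductions to the system with the rules $(v, v-1, 0)$ for $2 \leq v \leq g$. The word $1$ has no rule, so $g$ is not derivable and $\val > \theta$.

  Let $p_v := 2^{v-g}$ and $\varepsilon := p_1 = 2^{2 - 2^n}$. For $v \geq 2$, put weight $p_v/2$ on each of $(v,v-1,0)$ and $(v,0,v-1)$. For $2 \leq v < g$, put weight $1 - p_v$ on $(v,v,v)$. Put weight $1$ on $(1,1,1)$ and on $(0,g,g)$. Every word then has weight $1$ in the first coordinate. The same holds in the other two coordinates, except that the words $1$ and $0$ have weights $1 + \varepsilon$ and $1 - \varepsilon$.

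  Normalize these weights and define $z_1, z_2$ as at the end of the proof of Theorem~\ref{thm:routes}. Then \eqref{eq:block} is violated by at most $\varepsilon$, and Lemma~\ref{lem:defender} yields $\theta < \val \leq \theta + \varepsilon/2$. If $\val$ has denominator $q$, then $\val - \theta \geq 1/(q(2k+2))$. Hence $q \geq 2^{2^n - 2}/(k+1)$.

  Suppose one player has an optimal strategy with support of size $m$. Restricting that player to this support does not change the value. So $\val$ is a coordinate of a vertex of a linear program with $m+1$ variables and integer coefficients of absolute value at most $2k+5$. Cramer's rule gives $q \leq ((m+1)(2k+5))^{m+1}$. As $k$ is polynomial in $n$, we obtain $m = \Omega(2^n/n)$.
\end{proof}

\section{Hardness of Decomposing Marginals}\label{sec:decomposition}

We now return to the decomposition problem. For the $s$-$t$-paths of a graph and affine requirements, all marginals fulfilling \eqref{eq:star} can be decomposed in polynomial time \cite{M22}. Two small changes each destroy this.

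\begin{theorem}\label{thm:decomposition}
  The following problems are EXP-complete. In both, the input includes affine requirements and marginals $\rho$ that fulfil \eqref{eq:star}.
  \begin{enumerate}
    \item Let $\sets$ be the set of paths between two given nodes of an undirected graph, and let $\sum_{e} \rho_e = k$ be an integer. Does $\rho$ have a feasible decomposition fulfilling \eqref{eq:budget}?
    \item Let $\sets$ be the set of all $s_1$-$t_1$-paths and all $s_2$-$t_2$-paths in a DAG. Does $\rho$ have a feasible decomposition?
  \end{enumerate}
\end{theorem}

Both problems are linear systems of exponential size and hence in EXP. For hardness, we use the instances of \textsc{Route Blocking} from Section~\ref{sec:lanes} and their canonical marginals.

\subsection{Proof of Part 1 (Bounded Size)}

Take the graph $G$ of Section~\ref{sec:construction}. Join each target $\tau$ to a new sink by an edge with $\rho = 0$ and $\mu = \theta / w_\tau$, and let $\mu = 0$ on all other edges. The requirements for the paths from $s_0$ to the sink are then exactly \eqref{eq:allow}.

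Whether a given edge belongs to $S_{i,z}$ depends on at most one variable. Therefore, all random assignments with canonical marginals induce strategies with the same edge marginals. We take these as $\rho$. They can be computed in polynomial time and sum to $k$.

To verify \eqref{eq:star}, repeat the proof of Lemma~\ref{lem:defender} with the expected number of checkpoints on $P$ in place of the probability that $P$ is hit. Each false literal on a route contributes a checkpoint, so \eqref{eq:phi} takes the role of \eqref{eq:block}.

If the instance has a solution, it has one with canonical marginals, and the induced strategy is the desired decomposition. Conversely, a feasible decomposition fulfilling \eqref{eq:budget} shows $\val \leq \theta$, which implies that a solution exists. \qed

\subsection{Proof of Part 2 (Two Commodities)}

Each of the lanes (L1) to (L3) contains at most one literal over $X_2$, and that literal forms its last stage. Define the \emph{allowance} of a lane to be $\varphi_\ell$ if it contains such a literal $\ell$, and $0$ otherwise. Then delete these last stages. Add a guard lane $(\{x\},\{\neg x\})$ with allowance $0$ for each $x \in X_1$.

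As before, each lane gets its own junctions. Each occurrence $o$ of a literal $\ell$ becomes a directed path with inner nodes $o^-, o^+$ from one junction to the next, and its \emph{occurrence arc} $(o^-,o^+)$ has marginal $\varphi_\ell$. An arc from $s_2$ enters the first junction, and its $\mu$-value is the allowance of the lane. An arc to $t_2$ leaves the last junction.

For each literal $\ell$ over $X_1$, add a node $h_\ell$ and a \emph{hub arc} $(h_\ell, t_1)$ with marginal $1 - \varphi_\ell$. For each occurrence $o$ of $\ell$, add the arcs $(s_1, o^-)$ and $(o^+, h_\ell)$. All unspecified values of $\rho$ and $\mu$ are $0$.

The digraph is acyclic, and its $s_2$-$t_2$-paths are the routes. Every $s_1$-$t_1$-path has requirement $1$ and contains both an occurrence arc and the hub arc of some literal. Together with \eqref{eq:phi}, this proves \eqref{eq:star}.

Given a solution with canonical marginals, let $S$ consist of the occurrence arcs of the literals that are false under $z_1$ and the hub arcs of those that are true. This set fulfils \eqref{eq:marginals} and meets all $s_1$-$t_1$-paths. For the routes, \eqref{eq:hitting} is the same as \eqref{eq:block}.

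Conversely, consider a feasible decomposition. The path $s_1, o^-, o^+, h_\ell, t_1$ has requirement $1$, and its marginals sum to $1$. So $S$ almost surely contains exactly one of its occurrence arc and its hub arc. Thus $S$ contains either all or none of the occurrence arcs of $\ell$. By the same argument applied to the guard lanes, it contains those of exactly one of $x$ and $\neg x$. Hence $S$ defines a random assignment $z_1$. Together with any $z_2$ with canonical marginals, it fulfils \eqref{eq:block}. \qed

\section{Approximately Feasible Decompositions under a Budget}\label{sec:rounding}

In this last section, we determine how much of the decomposition theorem of \cite{M22} survives constraint \eqref{eq:budget}. Drawing $k$ elements independently, each equal to $e$ with probability $\rho_e/k$, meets a $1 - 1/\mathrm{e}$ fraction of each requirement. It is better to decompose first and repair the sizes afterwards.

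\begin{theorem}\label{thm:rounding}
  Let $(E,\sets)$ have the weak MFMC property, let $\pi$ be affine, and let $\rho$ fulfil \eqref{eq:star} and $\sum_e \rho_e \leq k$ for an integer $k \geq 1$. Then there is a random set $T$ with
  \[
    |T| \leq k, \qquad \prob{e \in T} \leq \rho_e \quad \forall\, e \in E, \qquad \prob{T \cap P \neq \emptyset} \geq \tfrac34 \pi_P \quad \forall\, P \in \sets.
  \]
  Given a separation oracle for the MFMC polyhedron, $T$ can be sampled in expected polynomial time. The constant $3/4$ cannot be increased, even for $s$-$t$-paths and $\pi \equiv 1$.
\end{theorem}

\begin{proof}
  By \cite[Theorems~1 and~2]{M22}, we can compute a feasible decomposition $x$ of $\rho$. Call a set \emph{large} if it has more than $k$ elements, and \emph{small} otherwise. The expected size under $x$ is at most $k$, so
  \[
    \textstyle \Lambda \;:=\; \sum_{S \text{ small}} x_S (k - |S|) \;\geq\; \sum_{S \text{ large}} x_S (|S| - k).
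  \]
  If $\Lambda = 0$, no large set occurs and we can use $x$ itself. Otherwise, draw $S$ from $x$. If $S$ is large, let $T$ be a uniformly random $k$-subset of $S$. If $S$ is small, draw a second set, choosing each large $S'$ with probability $x_{S'}(|S'| - k)/\Lambda$, and let $T$ be the union of $S$ and a uniformly random $(k - |S|)$-subset of $S'$. With the remaining probability, let $T := S$.

  Clearly $|T| \leq k$. A large set $S' \ni e$ contributes $x_{S'} k/|S'|$ to $\prob{e \in T}$ as the first set, and at most $x_{S'} (|S'| - k)/|S'|$ as the second. Hence $\prob{e \in T} \leq \rho_e$.

  Fix $P \in \sets$. Let $a$ be the total $x$-weight of the small sets that meet $P$, and let $\mathcal{L}$ be the family of large sets that meet $P$. Put
  \[
    \textstyle b := \sum_{S \in \mathcal{L}} x_S, \qquad c := \sum_{S \in \mathcal{L}} x_S\, k/|S|, \qquad d := b - c.
  \]
  Then $a + b \geq \pi_P$. If $b = 0$, we are done, so assume $b > 0$ and thus $c, d > 0$. A small set $S$ that misses $P$ is extended to one that meets $P$ with probability at least $(k - |S|)\, d/\Lambda$. The small sets that meet $P$ contribute at most $\min\{\Lambda, ka\}$ to $\Lambda$. Therefore
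  \[
    \prob{T \cap P \neq \emptyset} \;\geq\; a + b - \min\{d,\; kad/\Lambda\}.
  \]
  By the Cauchy--Schwarz inequality, $\sum_{S \in \mathcal{L}} x_S |S|/k \geq b^2/c$. This gives $\Lambda/k \geq b^2/c - b = bd/c$. Bounding the minimum by a weighted average, we get
  \[
    \min\Big\{d, \frac{kad}{\Lambda}\Big\} \;\leq\; \frac{a}{a+b} \cdot d + \frac{b}{a+b} \cdot \frac{ac}{b} \;=\; \frac{ab}{a+b} \;\leq\; \frac{a+b}{4},
  \]
  which proves the guarantee.

  For tightness, take one edge $e$ in series with $2k - 1$ parallel edges, with $\rho \equiv 1/2$ and $\pi \equiv 1$. If $|T| \leq k$ and $\prob{e \in T} \leq 1/2$, then $T$ meets a uniformly random path with probability at most $\frac12 + \frac12 \cdot \frac{k}{2k-1}$. This tends to $3/4$ as $k$ grows.
\end{proof}

\begin{corollary}
  Let $w_{\max}$ be the largest target value in a checkpoint game. There is an efficiently samplable defender strategy that limits the attacker's payoff to $w_{\max} - \frac34 (w_{\max} - \val)$.
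\end{corollary}

\begin{proof}
  Let $(\lambda, \rho)$ be optimal for \eqref{eq:LP}. The marginals of an optimal defender strategy show that $\lambda \leq \val$. By Theorem~\ref{thm:rounding}, each path to a target $\tau$ can be hit with probability at least $\frac34(1 - \lambda/w_\tau)$. Its payoff is then at most $\frac14 w_\tau + \frac34 \lambda$.
\end{proof}

We leave open the complexity of the checkpoint game in planar graphs and in undirected graphs with two, three, or four targets. We also do not know the best approximation guarantee for algorithms that are not tied to prescribed marginals.

\end{document}
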